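\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
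\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\out}{\mathfrak{out}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Flattening curved Yang-Mills gauge theories]{Flattening curved Yang-Mills gauge theories\\[4pt]
{\small The Lie groups whose trivial bundles carry only pre-classical theories}}
\author{Claude}
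\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer constructed gauge theories with a structural Lie group bundle and showed that some of them have a curvature which no field redefinition removes. He conjectured that this never happens for a trivial bundle $M\times G$. We disprove the conjecture, and we determine all connected Lie groups $G$ for which it holds: they are those for which the projection $\aut(G)\to\out(G)$ has a section that is additive and preserves brackets. If $\out(G)$ has algebraic structure constants, this says that the projection splits as a morphism of real Lie algebras. In general it is strictly weaker. We construct a continuous family of solvable groups $G_t$ such that the conjecture holds for $G_t$ exactly when $t$ is transcendental. The smallest counterexamples with a connected group have $\dim M=2$ and $\dim G=4$, and there are counterexamples with a parallel invariant metric.
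\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary}

Kotov and Strobl \cite{KS} observed that the flat connection implicit in ordinary Yang-Mills theory can be replaced by a curved one, at the price of an extra 2-form in the field strength. Fischer \cite{F} built the global theory for a structural Lie group bundle (LGB). Its background consists of:
\begin{itemize}
\item an LGB $\mathcal G\to M$;
\item a multiplicative connection $\mu$ on $\mathcal G$, that is, one whose parallel transports are group isomorphisms;
\item a 2-form $\zeta$ on $M$ with values in the Lie algebra bundle (LAB) of $\mathcal G$, such that the curvature of $\mu$ at $g\in\mathcal G$ is the pullback of $\Ad_{g^{-1}}\zeta-\zeta$.
\end{itemize}
Such a $\mu$ is called a \textbf{multiplicative Yang-Mills connection}. It induces a linear connection $\nabla$ on the LAB. Given a spacetime metric and an $\Ad$-invariant fibre metric $\kappa$, these data define a gauge invariant Lagrangian on every principal $\mathcal G$-bundle. For an LAB-valued 1-form $\lambda$, the \textbf{field redefinition}
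\[
\mu^\lambda_g=\mu_g+\Ad_{g^{-1}}\lambda-\lambda,\qquad
\zeta^\lambda=\zeta+\dd^\nabla\lambda+\tfrac12[\lambda\stackrel{\wedge}{,}\lambda],
\]
accompanied by a shift of the gauge field, leaves the Lagrangian unchanged. A theory is \textbf{pre-classical} if $\mu$ is flat, and \textbf{classical} if moreover $\zeta=0$. We say that $\mu$ \textbf{can be flattened} if some $\mu^\lambda$ is flat.

The central question about these theories is therefore which $\mu$ can be flattened. Over a contractible base all of them can \cite[Thm.\ 5.16]{F1}. The examples in \cite{F,FJKS} which cannot be flattened come from principal bundles without flat connections, such as $\mathbb S^7\to\mathbb S^4$. For groups with trivial centre, the classes of $\mu$ modulo field redefinitions are described by principal bundles in \cite[Appendix]{FLG}. Infinitesimally these classes are Mackenzie's couplings \cite[\S7.2]{M}, which were classified in a similar way by Li and Mishchenko \cite{LM}. A variational theory for such connections is developed in \cite{Gr}. In the examples just mentioned the obstruction lies in the topology of $\mathcal G$, which led to the following conjecture.

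\begin{conjecture*}[Fischer, {\cite[\S4.3]{F}}]
Every multiplicative Yang-Mills connection on a trivial LGB $M\times G$ can be flattened.
\end{conjecture*}

It is known for centreless simple groups \cite{FJKS,F}. We show that it is false in general, and we find its exact range of validity among connected groups.

\subsection{Summary}

The first result is Theorem \ref{thm:counter}, whose dimensions are minimal by Corollary \ref{cor:small}.

\begin{theorem*}[Counterexamples]
Let $G$ be the product of $\R$ and the three-dimensional Heisenberg group. The trivial LGB $\mathbb T^2\times G$ carries a multiplicative Yang-Mills connection which cannot be flattened. There is also an example with an eight-dimensional nilpotent group and a parallel $\Ad$-invariant metric of signature $(4,4)$.
\end{theorem*}

Let $\aut(G)\subset\Der(\fg)$ be the Lie algebra of the automorphism group of a connected Lie group $G$, and let $\out(G)=\aut(G)/\ad\fg$. A \textbf{Lie ring morphism} is an additive map between Lie algebras which preserves brackets. It need not be $\R$-linear or continuous. Our main result is Theorem \ref{thm:main}.

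\begin{theorem*}[The groups for which the conjecture holds]
For a connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item For every manifold $M$, every multiplicative Yang-Mills connection on $M\times G$ can be flattened.
\item The same holds for every closed 4-manifold $M$.
\item The projection $\aut(G)\to\out(G)$ has a section which is a Lie ring morphism.
\end{enumerate}
If the structure constants of $\out(G)$ in some basis are algebraic numbers, these conditions hold if and only if the projection splits as a morphism of real Lie algebras.
\end{theorem*}

Theorem \ref{thm:main} contains a fourth equivalent condition, which involves only $\R$-linear maps between finite-dimensional Lie algebras. One would expect the criterion to be an ordinary splitting for all groups. Theorem \ref{thm:trans} shows that this is wrong.

\begin{theorem*}[A transcendence phenomenon]
There are simply connected solvable Lie groups $G_t$, $t\in\R$, with structure constants that are affine functions of $t$, such that the conjecture holds for $G_t$ if and only if $t$ is transcendental.
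\end{theorem*}

The proof of the main theorem runs as follows. Flattening amounts to lifting a flat $\out(G)$-valued 1-form to a flat $\aut(G)$-valued one. If this is always possible, then any finite piece of the simply connected group of $\out(G)$ lifts, and an ultraproduct assembles these lifts into an abstract representation. Section \ref{sec:diff} differentiates this representation, although it has no continuity properties. In Section \ref{sec:main} the derivative is corrected on the centre and brought back to the real numbers.

Two of the tools are classical. Discontinuous homomorphisms coming from ring morphisms $\R\to A$, with $A$ a finite-dimensional algebra, are due to Borel and Tits \cite{BT}, and Tits \cite{T1,T2} used them to describe abstract homomorphisms of real Lie groups. Lemmas \ref{lem:rankone} and \ref{lem:ss} are versions of that description. We prove them in the form we need and claim no novelty for them. The construction of $G_t$ uses the device of realising an algebra as the endomorphisms of a system of subspaces, as in \cite{Br}.

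\subsection{Conclusion}

Curvature that cannot be removed has a second source besides the topology of $\mathcal G$, namely the extension $\aut(G)\to\out(G)$. This source is absent if $\kappa$ is positive definite (Corollary \ref{cor:small}) or if $\pi_1(M)$ is virtually free (Proposition \ref{prop:base}). The equivalence above is proved for connected groups only.

\subsection{Basic notations and remarks}

\begin{itemize}
\item Manifolds are connected. The centre of a Lie algebra $\fg$ is $\fz(\fg)$.
\item A Lie algebra valued 1-form $a$ has curvature $F_a=\dd a+\frac12[a\stackrel{\wedge}{,}a]$. It is \textbf{flat} if $F_a=0$.
\item $K$ denotes a field containing $\R$, and $V_K=V\otimes_\R K$.
\item Bold letters denote affine varieties and linear algebraic groups. \emph{Closure} and \emph{dense} refer to the Zariski topology.
\item An \textbf{abstract morphism} is a group homomorphism with no regularity assumption.
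\end{itemize}

\subsection{Assumed background knowledge}

From \cite{F} we need only the definitions above and Theorem \ref{thm:MC}. We use the standard theory of linear algebraic groups in characteristic zero \cite{Bo}, Weil restriction \cite[Appendix A.5]{CGP}, and \L o\'s's theorem on ultrapowers. We also use the Malcev correspondence: the Baker-Campbell-Hausdorff formula gives an equivalence between nilpotent Lie algebras over $\Q$ and uniquely divisible nilpotent groups.

\section{Needed basics}

\subsection{Connections on trivial LGBs}

\begin{theorem}[Generalized Maurer-Cartan equation, {\cite[\S3.4]{F}}]\label{thm:MC}
A multiplicative connection $\mu$ on an LGB with connected fibres is a Yang-Mills connection with respect to $\zeta$ if and only if the curvature of $\nabla$ equals $\ad\circ\zeta$.
\end{theorem}

In particular $\mu$ is flat if and only if $\nabla$ is.

\begin{definition}[Lifting flat forms]
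A surjective morphism $p\colon\fe\to\fq$ of finite-dimensional real Lie algebras \textbf{lifts flat forms over $M$} if every flat $b\in\Omega^1(M;\fq)$ equals $p\circ a$ for some flat $a\in\Omega^1(M;\fe)$.
\end{definition}

\begin{lemma}[Flattening as a lifting problem]\label{lem:dict}
Let $G$ be connected and let $p\colon\aut(G)\to\out(G)$ be the projection. Multiplicative connections $\mu$ on $M\times G$ correspond bijectively to forms $a\in\Omega^1(M;\aut(G))$, via $\nabla=\dd+a$. Here $\mu$ is Yang-Mills if and only if $p\circ a$ is flat, and $\mu^\lambda$ corresponds to $a+\ad\lambda$. Hence all multiplicative Yang-Mills connections on $M\times G$ can be flattened if and only if $p$ lifts flat forms over $M$.
\end{lemma}

\begin{proof}
Write $\mu_{(x,g)}(v,w)=g^{-1}w+c_v(g)$ for $v\in\mathrm T_xM$ and $w\in \mathrm T_gG$. Multiplicativity means $c_v(gh)=\Ad_{h^{-1}}c_v(g)+c_v(h)$, that is, $g\mapsto g\,c_v(g)$ is a multiplicative vector field. These vector fields are exactly the generators of one-parameter groups of automorphisms. So $c_v(g)=g^{-1}\frac{\dd}{\dd s}\big|_{0}e^{sa(v)}(g)$ for a unique $a$, and differentiating at $g=1$ gives $\nabla=\dd+a$. The form $\ad\lambda$ yields $c_v(g)=\Ad_{g^{-1}}\lambda(v)-\lambda(v)$.

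By Theorem \ref{thm:MC}, $\mu$ is Yang-Mills if and only if $F_a$ has values in $\ad\fg$, and it is flat if and only if $F_a=0$. Finally, every $\out(G)$-valued form equals $p\circ a$ for some $a$, and its lifts are exactly the forms $a+\ad\lambda$.
\end{proof}

\subsection{Holonomy}

Let $Q$ be a Lie group with Lie algebra $\fq$, and let $b\in\Omega^1(M;\fq)$ be flat. On the universal cover there is a unique $f\colon\widetilde M\to Q$ with $f^{-1}\dd f=b$ and $f=1$ at the base point. It satisfies $f(\gamma x)=\rho_b(\gamma)f(x)$ for a morphism $\rho_b\colon\pi_1(M)\to Q$, the \textbf{holonomy}. Conversely, every equivariant $f$ defines a flat form on $M$.

\begin{lemma}[Lifting forms and lifting holonomy]\label{lem:hol}
Let $P\colon E\to Q$ be a surjective morphism of Lie groups, and let $b\in\Omega^1(M;\fq)$ be flat.
\begin{enumerate}
\item If $a$ is a flat lift of $b$, then $P\circ\rho_a=\rho_b$.
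\item If $\ker P$ is contractible and $\rho_b$ lifts to a morphism $\pi_1(M)\to E$, then $b$ has a flat lift.
\item If $Q$ is connected and simply connected, then every morphism from a finitely presented group $\Gamma$ to $Q$ is the holonomy of a flat form on a closed 4-manifold with fundamental group $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the uniqueness of $f$.

(2) The lifted morphism makes $\pi_1(M)$ act on $\{(x,e)\in\widetilde M\times E: P(e)=f(x)\}$. The quotient is a principal $\ker P$-bundle over $M$, so it has a smooth section. This section is an equivariant lift of $f$.

(3) A presentation gives a compact 5-dimensional handlebody $N$ with handles of index at most two and $\pi_1(\partial N)=\pi_1(N)=\Gamma$. The bundle $(\widetilde N\times Q)/\Gamma$ has a section, because $N$ has the homotopy type of a 2-complex and $Q$ is simply connected. Restrict the corresponding equivariant map to the boundary, and normalise it by a right translation.
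\end{proof}

\subsection{Algebraic structure of the outer derivations}

\begin{theorem}[Wigner \cite{W}; see also \cite{D}]\label{thm:wigner}
For a connected Lie group $G$, $\aut(G)$ is the Lie algebra of a real algebraic subgroup of $\GL(\fg)$.
\end{theorem}

The ideal $\ad\fg$ need not be algebraic. We therefore work in the following generality.

\begin{setting}[Quotients of algebraic Lie algebras]\label{set}
Let $\bE$ be a connected real linear algebraic group with Lie algebra $\fe$, and let $p\colon\fe\to\fq$ be any surjective morphism of real Lie algebras. Put $\fz=\fz(\fq)$, and let $Q$ be the simply connected Lie group of $\fq$. Being connected, $\bE$ preserves the ideal $\ker p$. This gives an algebraic representation $\Ad^{\fq}\colon\bE\to\GL(\fq)$ with differential $\ad\circ p$.
\end{setting}

\begin{lemma}[Decomposition of the quotient]\label{lem:dec}
We have $\fq=(\fs\oplus\ft)\ltimes\fu$, where $\fs$ is semisimple, $\fu\supset\fz$ is nilpotent, and $\ad$ maps $\ft$ isomorphically onto the Lie algebra of an algebraic torus $\bT\subset\GL(\fq)$. In particular, $\fq$ is the Lie algebra of a real linear algebraic group $\bQ$.
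\end{lemma}

\begin{proof}
A Levi decomposition of $\bE$ gives $\fe=(\fs'\oplus\ft')\ltimes\fu'$, where $\fs'$ is semisimple, $\ft'$ belongs to a torus $\bT'$, and $\fu'$ to the unipotent radical. Put $\fs=p(\fs')$, $\fu=p(\fu')+\fz$ and $\bT=\Ad^\fq(\bT')$. Let $\ft$ be a complement of $p(\ft')\cap\fz$ in $p(\ft')$.

Elements of $\ft$ are $\ad$-semisimple and those of $\fu$ are $\ad$-nilpotent, so $\ft\cap\fu\subset\ft\cap\fz=0$. The solvable ideal $\ft\oplus\fu$ meets $\fs$ trivially. Take $\bQ=(\mathbf S\times\bT)\ltimes\mathbf U$, where $\mathbf S$ is the simply connected algebraic group of $\fs$ and $\mathbf U$ is the unipotent group of $\fu$.
\end{proof}

Accordingly $Q=(S\times\exp\ft)\ltimes U$ with simply connected factors, and $\exp$ is injective on $\fu$.

\subsection{Twisting by ring morphisms}

Let $A$ be a finite-dimensional commutative $K$-algebra, possibly zero, and let $\phi\colon\R\to A$ be a unital ring morphism. We call $\phi$ \textbf{spanning} if $\phi(\R)$ spans $A$ over $K$.

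Given an affine real variety $\bX$, apply $\phi$ to the coefficients of its equations, and regard the solutions in $A$ as the points of a variety $\bX_\phi$ over $K$. This is base change along $\phi$ followed by Weil restriction. It is functorial, preserves products and closed embeddings, and comes with a natural map $\phi\colon\bX(\R)\to\bX_\phi(K)$.

If $\bX$ is smooth and geometrically irreducible, then so is $\bX_\phi$. Indeed, over an algebraic closure of $K$ it is a tower of affine space bundles over a product of base changes of $\bX$. Its dimension is $\dim\bX\cdot\dim A$, and its tangent space at $\phi(x)$ is $\mathrm T_x\bX\otimes_\phi A$.

\begin{lemma}[Density]\label{lem:dense}
Let $\bX$ be smooth and geometrically irreducible, and let $\phi$ be spanning. If $O\subset\bX(\R)$ is non-empty and open in the Euclidean topology, then $\phi(O)$ is dense in $\bX_\phi$.
\end{lemma}

\begin{proof}
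Choose $r_j\in\R$ such that the $\phi(r_j)$ form a basis of $A$. The image of an open interval around $x$ contains $\phi(x)+\sum q_j\phi(r_j)$ for all small rational $q_j$, so it is dense in $A$.

Now let $m=\dim\bX$, and choose $m$ regular functions which are local coordinates at a point of $O$. They map $O$ onto a set containing a product of intervals. Hence the induced map $\bX_\phi\to A^m$ sends $\phi(O)$ to a dense set. So the closure of $\phi(O)$ has dimension at least $m\dim A=\dim\bX_\phi$.
\end{proof}

\begin{definition}[Jets of the structure constants]\label{def:jets}
Fix a basis of $\fq$. Let $k\subset\R$ be the field generated by the structure constants $c_{ij}^l$, and let $t_1,\dots,t_d$ be a transcendence basis of $k$ over $\Q$. For $n\geq0$ put
\[
A_n=\R[\epsilon_1,\dots,\epsilon_d]/(\epsilon_1,\dots,\epsilon_d)^{n+1}.
\]
Choose a ring morphism $\phi_n\colon\R\to A_n$ which reduces to the identity at $\epsilon=0$ and satisfies $\phi_n(t_j)=t_j+\epsilon_j$. The \textbf{$n$-th jet algebra} of $\fq$ is $\fq^{(n)}=\fq\otimes_{\phi_n}A_n$. We regard it as a real Lie algebra through the constants $\R\subset A_n$. Setting $\epsilon=0$ defines a projection $\fq^{(n)}\to\fq$.
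\end{definition}

To obtain $\phi_n$, complete the $t_j$ to a transcendence basis of $\R$ and send the added elements to themselves. By Hensel's lemma there is a unique extension to $\R$. The structure constants of $\fq^{(n)}$ over $A_n$ are the Taylor polynomials of order $n$ of the $c_{ij}^l$, viewed as algebraic functions of $t_1,\dots,t_d$. If the $c_{ij}^l$ are algebraic numbers, then $d=0$ and $\fq^{(n)}=\fq$.

\section{Differentiating abstract representations}\label{sec:diff}

Let $\sigma$ be an abstract morphism from a Lie group to $\bH(K)$, where $\bH$ is a linear algebraic group over $K$ with Lie algebra $\fh$. An \textbf{intertwiner} is an additive map $\tau\colon Y\to W$ with
\[
\tau(gy)=\sigma(g)\tau(y).
\]
Here $Y$ is a smooth real representation of the Lie group and $W$ is an algebraic representation of $\bH$, both of finite dimension. We look for an additive map $D$ with $\tau(Xy)=D(X)\tau(y)$, which serves as the derivative of $\sigma$.

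\subsection{Semisimple groups}

\begin{lemma}[An algebraic one-parameter subgroup]\label{lem:rankone}
Let $S$ be a simply connected Lie group with simple Lie algebra $\fs$, and let $\sigma\colon S\to\bH(K)$ be an abstract morphism. Then there are a group $\bC\in\{\mathbb G_a,\mathrm{SO}_2\}$, a smooth morphism $\gamma\colon\bC(\R)\to S$, a spanning $\phi\colon\R\to A$, and a morphism of algebraic groups $\Phi\colon\bC_\phi\to\bH$ with the following properties.
\begin{enumerate}
\item $\sigma\circ\gamma=\Phi\circ\phi$.
\item Let $X_0\in\fs$ be the image of the standard generator of the Lie algebra of $\bC$. Its adjoint orbit generates $\fs$ as an additive group.
\item Every finite-dimensional smooth real representation of $S$, pulled back by $\gamma$, is obtained by extension of scalars from an algebraic representation of $\bC$ over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2) it suffices that the orbit generates $\R X_0$ additively, because the linear span of the orbit is a non-zero ideal.

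\medskip
$\bullet$ \emph{Suppose $\fs$ is not compact.} Then $\fs$ contains $\mathfrak{sl}_2(\R)$, and hence non-zero elements with $[Y_0,X_0]=X_0$. Put $\gamma(x)=\exp(xX_0)$. The orbit of $X_0$ contains $\R_{>0}X_0$, which gives (2). As $X_0$ is nilpotent in every representation, the Jordan normal form gives (3).

The element $\sigma(\gamma(x))$ is conjugate to each of its positive powers. So its eigenvalues are roots of unity, and then they all equal $1$. Thus $\tau(x)=\log\sigma(\gamma(x))$ is an additive map whose values are commuting nilpotent elements of $\fh$. Let $W$ be their $K$-span.

For $r>0$, the operator $\Ad\sigma(\exp(\log r\cdot Y_0))$ sends $\tau(x)$ to $\tau(rx)$. Hence for each real $r$ there is a unique $\phi(r)\in\End_K(W)$ with $\phi(r)\tau(x)=\tau(rx)$, and $\phi$ is a ring morphism. Let $A$ be the span of its image and put $\Phi(\alpha)=\exp(\alpha\,\tau(1))$.

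\medskip
$\bullet$ \emph{Suppose $\fs$ is compact.} Then there is a non-trivial smooth morphism $\mathrm{SU}(2)\to S$. We view $\mathrm{SU}(2)$ as the unit quaternions, and let $\mathbb S^2$ be the imaginary unit quaternions. Let $\gamma$ be the restriction to the circle $e^{\R i}$. Sums of two elements of $\mathbb S^2$ fill a ball, which gives (2). Representations of the circle are sums of trivial and rotation representations, which gives (3).

For (1) we pull $\sigma$ back to $\mathrm{SU}(2)$ and replace $\bH$ by the closure of the image. It is connected because $\mathrm{SU}(2)$ is divisible. Write $\bar g=\Ad\sigma(g)$. For $n\in\mathbb S^2$ let $\fh_n$ be the Lie algebra of the closure of $\sigma(e^{\R n})$. The Euler angle decomposition $\mathrm{SU}(2)=e^{\R i}e^{\R j}e^{\R i}$ shows that $\dim\fh\leq3\dim\fh_i$.

On $\fh_n$ we have $\bar n=1$. We also have $\bar m=-1$ there for $m\perp n$, since conjugation by $m$ inverts $e^{\R n}$. For an orthonormal frame $n_1,n_2,n_3$, the spaces $\fh_{n_a}$ thus lie in distinct joint eigenspaces. Comparing dimensions,
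\begin{equation}\label{eq:frame}
\fh=\fh_{n_1}\oplus\fh_{n_2}\oplus\fh_{n_3},
\end{equation}
with projections $\frac12(1+\bar n_a)$. In particular $\bH$ fixes no non-zero vector of $\fh$, so its centre is finite.

Put $W=\fh_i$. For $n=gig^{-1}$, the isomorphism $u_n=\bar g|_W\colon W\to\fh_n$ is independent of $g$, because $e^{\R i}$ acts trivially on $W$. Put $v_n=u_n^{-1}\circ\frac12(1+\bar n)$. The operator $v_mu_n$ is unchanged when $m$ and $n$ are rotated simultaneously. Therefore
\[
v_mu_n=\phi(\langle m,n\rangle)
\]
for a function $\phi\colon[-1,1]\to\End_K(W)$ with $\phi(0)=0$ and $\phi(1)=1$. By \eqref{eq:frame} we have $u_iv_i+u_jv_j+u_kv_k=1$. Inserting this between $v_m$ and $u_n$ gives
\begin{equation}\label{eq:fe}
\phi(x_1y_1+x_2y_2+x_3y_3)=\phi(x_1)\phi(y_1)+\phi(x_2)\phi(y_2)+\phi(x_3)\phi(y_3)
\end{equation}
for all unit vectors $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$.

We evaluate \eqref{eq:fe} three times, writing $*$ for an entry that completes a unit vector and $c=2^{-1/2}$. The pair $(x,*,0)$, $(y,0,*)$ gives $\phi(xy)=\phi(x)\phi(y)$. The vector $(c,c,0)$ paired with itself shows that $\phi(c)$ is invertible. The pair $(x,y,*)$, $(c,c,0)$ then gives $\phi(x+y)=\phi(x)+\phi(y)$ for $|x|,|y|\leq\frac12$. Hence $x\mapsto N\phi(x/N)$, with $N$ a large integer, extends $\phi$ to a ring morphism on $\R$. Let $A$ be the span of its image.

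Identify $\fh$ with $W^3$ by $u_i,u_j,u_k$. The matrix entries of $\bar g$ are $v_m\bar gu_n=\phi(\langle m,gng^{-1}\rangle)$ for $m,n\in\{i,j,k\}$. So $\bar g$ is $\phi$ applied to the rotation matrix of $g$. By Lemma \ref{lem:dense}, $\Ad$ maps $\bH$ onto $(\mathrm{SO}_3)_\phi$, and its kernel is the finite centre.

The group $(\mathrm{SU}_2)_\phi$ is simply connected, since over an algebraic closure it is an extension of a product of copies of $\mathrm{SL}_2$ by a unipotent group. Its projection to $(\mathrm{SO}_3)_\phi$ therefore lifts to a morphism $\Phi\colon(\mathrm{SU}_2)_\phi\to\bH$. Now $\sigma$ and $\Phi\circ\phi$ differ by a morphism from a divisible group to the finite centre, so they agree. Restricting to the circle proves (1).
\end{proof}

\begin{lemma}[Derivative on a semisimple group]\label{lem:ss}
Let $S$ be a simply connected semisimple Lie group, and let $\sigma\colon S\to\bH(K)$ be an abstract morphism with dense image. There is an intertwiner $D\colon\fs\to\fh$ of the adjoint representations such that $\tau(Xy)=D(X)\tau(y)$ for every intertwiner $\tau$. In particular, taking $\tau=D$, it is a Lie ring morphism.
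\end{lemma}

\begin{proof}
The closures of the images of the simple factors commute, so we may assume that $\fs$ is simple. Take the data of Lemma \ref{lem:rankone}. The Lie algebra of $\bC_\phi$ is $A$, and we put $\xi_0=\dd\Phi(1)$. We want to define
\[
D\Bigl(\sum_{j=1}^N n_j\Ad_{g_j}X_0\Bigr)=\sum_{j=1}^N n_j\Ad_{\sigma(g_j)}\xi_0\qquad(n_j\in\Z,\ g_j\in S).
\]

\medskip
$\bullet$ \emph{This is well defined.} Suppose $\sum n_j\Ad_{g_j}X_0=0$. Adding terms with $n_j=0$, we may assume that the $\Ad_{g_j}X_0$ span $\fs$. The morphism of real varieties
\[
\bC^N\to\Aut(\fs),\qquad (c_j)\mapsto\prod_j\Ad\bigl(g_j\gamma(c_j)g_j^{-1}\bigr),
\]
is then smooth at $1$. Let $\bX$ be a smooth connected affine open neighbourhood of $1$ in the fibre through $1$. It has a real point, so it is geometrically irreducible. Moreover $(n_j)\in\mathrm T_1\bX$.

Since the centre of $S$ is discrete, $\prod_jg_j\gamma(c_j)g_j^{-1}=1$ on a Euclidean neighbourhood $O$ of $1$ in $\bX(\R)$. So the morphism
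\[
\bC_\phi^N\to\bH,\qquad (c_j)\mapsto\prod_j\sigma(g_j)\Phi(c_j)\sigma(g_j)^{-1},
\]
is constant on $\phi(O)$, and hence on $\bX_\phi$ by Lemma \ref{lem:dense}. Differentiating along $(n_j)\in\mathrm T_1\bX\otimes_\phi A$ gives $\sum n_j\Ad_{\sigma(g_j)}\xi_0=0$. Thus $D$ is well defined. It is defined on all of $\fs$ by Lemma \ref{lem:rankone}(2), and it is an intertwiner by construction.

\medskip
$\bullet$ \emph{Compatibility with intertwiners.} Let $\tau\colon Y\to W$ be an intertwiner, and write $Y=Y_\Q\otimes_\Q\R$ as in Lemma \ref{lem:rankone}(3). The group $\bC_K$ acts on $W$ through the canonical map $\bC_K\to\bC_\phi$, followed by $\Phi$. That canonical map agrees with $\phi$ on $\bC(\Q)$.

For $r\in\R$, the $\Q$-linear map $Y_\Q\to W$, $y\mapsto\tau(ry)$, therefore commutes with $\bC(\Q)$. This group is dense in $\bC_K$, so the $K$-linear extension of the map commutes with the Lie algebra of $\bC_K$. It follows that $\tau(X_0y)=\xi_0\tau(y)$ for all $y\in Y$. Conjugating and adding gives the claim.
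\end{proof}

\subsection{Tori}

\begin{lemma}[Derivative on a torus]\label{lem:torus}
Let $\bT$ be a real algebraic torus with Lie algebra $\ft$, and let $\sigma\colon(\ft,+)\to\bH(K)$ be an abstract morphism with dense image. Let $\tau\colon Y\to W$ be an intertwiner, where $Y$ is an algebraic representation of $\bT$ on which $X\in\ft$ acts as the group element $e^X$. Then there is an additive map $D\colon\ft\to\fh$ with $\tau(Xy)=D(X)\tau(y)$.
\end{lemma}

\begin{proof}
If $y$ is fixed by $\bT$, then $\tau(y)$ is fixed by $\bH$, and the identity holds for any $D$. So we may assume that $Y$ has no non-zero fixed vector and that $\tau(Y)$ spans $W$.

Choose $X_1\in\ft$ which is invertible on $Y$. The space $L=X_1\R[X_1]\subset\End(Y)$ contains the identity, by the Cayley-Hamilton theorem. The curve $s\mapsto e^{sX_1}-1$ lies in $L$, and its velocities span $L$. By the inverse function theorem, the sums of $\dim L$ points of this curve fill a non-empty open subset of $L$. So the curve generates $L$ additively.

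For each $r\in\R$ we can thus write $r\cdot\mathrm{id}_Y=\sum n_je^{s_jX_1}$ with $n_j\in\Z$. The operator $\phi(r)=\sum n_j\sigma(s_jX_1)\in\End_K(W)$ satisfies $\phi(r)\tau(y)=\tau(ry)$, and this identity determines it. Hence $\phi$ is a ring morphism, and its values commute with $\sigma(\ft)$. Let $A$ be their span.

The surjection $Y\otimes_\phi A\to W$, $y\otimes\alpha\mapsto\alpha\tau(y)$, carries the action of $\phi(e^X)\in\bT_\phi(K)$ to that of $\sigma(X)$. By Lemma \ref{lem:dense} these elements are dense in $\bT_\phi$. So $\bT_\phi$ preserves the kernel and acts on $W$, with the same image in $\GL(W)$ as $\bH$. In characteristic zero the two Lie algebras then have the same image as well.

The element $X\otimes1$ of the Lie algebra of $\bT_\phi$ acts by $\tau(y)\mapsto\tau(Xy)$, and it depends additively on $X$. Lift this operator to $\fh$ by a fixed linear right inverse to obtain $D(X)$.
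\end{proof}

\subsection{The whole group}

\begin{proposition}[Derivative of an abstract lift]\label{prop:diff}
In Setting \ref{set}, let $\sigma\colon Q\to\bE(K)$ be an abstract morphism with $\Ad^\fq(\sigma(g))=\Ad_g$ for all $g$. Let $\bH$ be the closure of its image. Then there is a Lie ring morphism $D\colon\fq\to\fh\subset\fe_K$ with $X-p(D(X))\in\fz_K$ for all $X\in\fq$.
\end{proposition}

\begin{proof}
We use the decomposition of Lemma \ref{lem:dec}. The closure of $\sigma(U)$ is connected and nilpotent, so it is the direct product of a torus and a unipotent group. Hence the unipotent part $\sigma(g)_{\mathrm u}$ is multiplicative in $g\in U$. By the Malcev correspondence,
\[
D_\fu(X)=\log\bigl(\sigma(\exp X)_{\mathrm u}\bigr)
\]
defines a Lie ring morphism $\fu\to\fh$. It is an intertwiner for all of $Q$, since the Jordan decomposition commutes with conjugation. As $\Ad_{\exp X}$ is unipotent, $D_\fu(X)$ acts on $\fq_K$ as $\ad X$.

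By assumption the inclusion $\iota\colon\fq\to\fq_K$ is also an intertwiner. Apply Lemma \ref{lem:ss} to $S$ and the closure of $\sigma(S)$, to obtain $D_\fs$. Apply Lemma \ref{lem:torus} to $\ft$, the closure of $\sigma(\exp\ft)$ and $\tau=D_\fu\oplus\iota$, to obtain $D_\ft$. Let $D$ be the additive map which restricts to $D_\fs$, $D_\ft$ and $D_\fu$.

The maps $D_\fs$ and $D_\fu$ preserve brackets. The closure of $\sigma(\exp\ft)$ commutes with itself and with the closure of $\sigma(S)$, so $D(\ft)$ commutes with $D(\fs\oplus\ft)$. For $X\in\fs\oplus\ft$ and $y\in\fu$, the two lemmas applied to $D_\fu$ give $D[X,y]=[DX,Dy]$. Thus $D$ is a Lie ring morphism.

The two lemmas applied to $\iota$ show that $D(X)$ acts on $\fq_K$ as $\ad X$ also for $X\in\fs\oplus\ft$. Hence $\ad(X-p(D(X)))=0$ for all $X$.
\end{proof}

\section{Curved Yang-Mills gauge theories on trivial LGBs}\label{sec:main}

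\subsection{Lifting flat forms}

\begin{theorem}[Criterion for lifting flat forms]\label{thm:lift}
In Setting \ref{set} the following are equivalent.
\begin{enumerate}
\item $p$ lifts flat forms over every manifold.
\item $p$ lifts flat forms over every closed 4-manifold.
\item $p$ has a section which is a Lie ring morphism.
\item For some $n$ there is a morphism of real Lie algebras $\psi\colon\fq^{(n)}\to\fe$ such that $p\circ\psi$ is the projection $\fq^{(n)}\to\fq$.
\end{enumerate}
\end{theorem}

The proof passes through an auxiliary condition.
\begin{itemize}
\item[$(*)$] There are an ultrapower $K$ of $\R$, possibly $\R$ itself, and a Lie ring morphism $D\colon\fq\to\fe_K$ with $p(D(X))=X$ for all $X\in\fq$.
\end{itemize}

\begin{lemma}[From 4-manifolds to an ultrapower]\label{lem:ultra}
Condition (2) implies $(*)$.
\end{lemma}

\begin{proof}
Let $E$ be the simply connected group of $\fe$. Let $P\colon E\to Q$ and $\varpi\colon E\to\bE(\R)$ integrate $p$ and the identity of $\fe$.

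\medskip
$\bullet$ \emph{An abstract lift.} For a finite set $\Sigma\subset Q$, let $\Gamma_\Sigma$ have generators $x_g$ for $g\in\Sigma$, and relations $x_gx_h=x_{gh}$ whenever $g,h,gh\in\Sigma$. By Lemma \ref{lem:hol}(3), the morphism $x_g\mapsto g$ is the holonomy of a flat form on a closed 4-manifold. By assumption and Lemma \ref{lem:hol}(1), it lifts to $E$. We obtain a map $\sigma_\Sigma\colon\Sigma\to E$ with
\[
P(\sigma_\Sigma(g))=g,\qquad \sigma_\Sigma(gh)=\sigma_\Sigma(g)\sigma_\Sigma(h)\quad\text{whenever }g,h,gh\in\Sigma.
\]
Choose an ultrafilter on the set of all $\Sigma$ such that each $g\in Q$ lies in almost every $\Sigma$. Let $K$ be the corresponding ultrapower of $\R$. The elements $\varpi(\sigma_\Sigma(g))$ define an abstract morphism $\sigma\colon Q\to\bE(K)$ with $\Ad^\fq(\sigma(g))=\Ad_g$.

Proposition \ref{prop:diff} provides a Lie ring morphism $D\colon\fq\to\fh$ such that $\theta(X)=X-p(D(X))$ lies in $\fz_K$. The map $\theta$ is additive. It vanishes on brackets, because its values are central.

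\medskip
$\bullet$ \emph{The centre of $\fh$ covers $\fz_K$.} Let $\bL$ be the closure of $\sigma(\exp\fz)$. It is central in $\bH$ and acts trivially on $\fq_K$. So its Lie algebra $\fl$ is central in $\fh$, and $p(\fl)\subset\fz_K$. We claim that $p(\fl)=\fz_K$.

Choose finitely many generators of the ideal of $\bL$, and represent their coefficients by families of real numbers. For each $\Sigma$ this gives real polynomials. Let $L_\Sigma\subset\bE(\R)$ be their zero set, and let $\fl_\Sigma\subset\fe$ be the common kernel of their differentials at $1$. Then $\fl$ is the ultraproduct of the $\fl_\Sigma$.

The group $\ker\varpi$ is the fundamental group of a connected Lie group, so it is finitely generated abelian, say of rank $r$. Fix $X\in\fz$ and real numbers $s_0,\dots,s_r$ which are linearly independent over $\Q$. By \L o\'s's theorem, the following hold for almost every $\Sigma$: the set $L_\Sigma$ is a commutative subgroup, $p(\fl_\Sigma)\subset\fz$, and the elements $e_j=\sigma_\Sigma(\exp s_jX)$ commute and lie in $\widetilde L=\varpi^{-1}(L_\Sigma)$.

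Fix such a $\Sigma$. The Lie algebra of $\widetilde L$ is abelian and contained in $\fl_\Sigma$, so the identity component of $\widetilde L$ lies in $\exp\fl_\Sigma$. The real algebraic set $L_\Sigma$ has finitely many components. Hence a quotient of $\ker\varpi$ has finite index in $\pi_0(\widetilde L)$, and $\pi_0(\widetilde L)$ contains no copy of $\Z^{r+1}$. There are therefore integers $n_j$, not all zero, and $\xi\in\fl_\Sigma$ with $\prod e_j^{n_j}=\exp\xi$. Applying $P$ gives
\[
\exp(sX)=\exp p(\xi),\qquad s=\sum n_js_j\neq0.
\]
Since $\exp$ is injective on $\fz$, we get $X\in p(\fl_\Sigma)$. This holds for almost every $\Sigma$, so $X\in p(\fl)$, and the claim follows.

\medskip
$\bullet$ \emph{Correction.} Let $\ell\colon\fz_K\to\fl$ be a linear right inverse of $p$. The additive map $\ell\circ\theta$ vanishes on brackets and has values in the centre of $\fh$. So $D+\ell\circ\theta$ is a Lie ring morphism, and it satisfies $(*)$.
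\end{proof}

\begin{lemma}[From an ultrapower to jets]\label{lem:jets}
Condition $(*)$ implies (4).
\end{lemma}

\begin{proof}
Put $B=\R\otimes_\Q K$, and let $\fm$ be the kernel of the multiplication $B\to K$. Then $\fp=\fq\otimes_\Q K=\fq\otimes_\R B$ is a Lie algebra over $B$. The map $D$ is $\Q$-linear, so it extends to a morphism $D\colon\fp\to\fe_K$ of Lie algebras over $K$. The composite $p\circ D$ is reduction modulo $\fm$.

\medskip
$\bullet$ \emph{Reduction to a finite-dimensional algebra.} Let $\fp_0=\{x\in\fp: D[x,\fp]=0\}$. It is a $B$-submodule, because $[bx,y]=[x,by]$. It contains $\ker D$, so it has finite codimension over $K$. Hence the ideal
\[
J=\{b\in\fm: b\fp\subset\fp_0\}
\]
has finite codimension in $B$. The space $D(J\fp)$ commutes with $D(\fp)$ and is killed by $p$. Since $[\fp,\fp]=[\fq,\fq]\otimes_\R B$ is a direct summand of the $B$-module $\fp$, we have
\[
J\fp\cap[\fp,\fp]=J[\fp,\fp]=[J\fp,\fp]\subset\ker D.
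\]
So there is a $K$-linear map $\chi\colon\fp\to D(J\fp)$ which equals $D$ on $J\fp$ and vanishes on $[\fp,\fp]$. Then $D-\chi$ is a morphism of Lie algebras, it has the same composite with $p$, and it factors through $\fq\otimes_\R B/J$.

The algebra $B/J$ is a product of local algebras. Let $A$ be the factor which belongs to $\fm$, and let $\phi\colon\R\to A$ be induced by the first tensor factor of $B$. The residue field of $A$ is $K$, and $\phi$ lifts the inclusion $\R\subset K$. Restricting to this factor gives a $K$-linear Lie algebra morphism $\fq\otimes_\phi A\to\fe_K$ which lifts the reduction to $\fq_K$.

\medskip
$\bullet$ \emph{Descent to $\R$.} Choose $n$ so that the $(n+1)$-st power of the maximal ideal of $A$ vanishes. In the notation of Definition \ref{def:jets}, define a $K$-algebra morphism $\alpha\colon A_n\otimes_\R K\to A$ by $\alpha(\epsilon_j)=\phi(t_j)-t_j$. The ring morphisms $\alpha\circ\phi_n$ and $\phi$ have the same residue and agree on the $t_j$. By uniqueness in Hensel's lemma they agree on $k$, and so on the structure constants.

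Thus $\alpha$ induces a morphism $(\fq^{(n)})_K\to\fq\otimes_\phi A$. Composing with the morphism above, we obtain a $\psi$ as in (4) with coefficients in $K$. The conditions on the matrix of $\psi$ are finitely many polynomial equations with real coefficients. By \L o\'s's theorem they have a real solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Clearly (1) implies (2), and (3) implies $(*)$. By Lemmas \ref{lem:ultra} and \ref{lem:jets}, each of (2) and (3) implies (4).

Assume (4). Then $X\mapsto\psi(X\otimes1)$ is a Lie ring morphism and a section of $p$, which is (3).

For (1), let $\bQ$ be as in Lemma \ref{lem:dec}. The Lie group $\bQ_{\phi_n}(\R)$ has Lie algebra $\fq^{(n)}$. Setting $\epsilon=0$ gives a morphism of Lie groups $\bQ_{\phi_n}(\R)\to\bQ(\R)$. Its kernel is the group of real points of a unipotent group, so it is contractible. The abstract morphism $\phi_n\colon\bQ(\R)\to\bQ_{\phi_n}(\R)$ is a section, so every holonomy morphism lifts. By Lemma \ref{lem:hol}(2), every flat $\fq$-valued form has a flat $\fq^{(n)}$-valued lift. Compose this lift with $\psi$.
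\end{proof}

\subsection{Classification of the structural groups}

\begin{theorem}[The groups for which the conjecture holds]\label{thm:main}
For a connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item For every manifold $M$, every multiplicative Yang-Mills connection on $M\times G$ can be flattened.
\item The same holds for every closed 4-manifold $M$.
\item The projection $\aut(G)\to\out(G)$ has a section which is a Lie ring morphism.
\item For some $n$, the projection $\out(G)^{(n)}\to\out(G)$ lifts to a morphism of real Lie algebras $\out(G)^{(n)}\to\aut(G)$.
\end{enumerate}
If the structure constants of $\out(G)$ in some basis are algebraic numbers, these conditions hold if and only if $\ad\fg$ has a complementary subalgebra in $\aut(G)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:wigner}, the projection is as in Setting \ref{set}. Combine Lemma \ref{lem:dict} with Theorem \ref{thm:lift}. For a basis with algebraic structure constants we have $\out(G)^{(n)}=\out(G)$.
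\end{proof}

The last sentence of the theorem applies to every simply connected $G$ whose Lie algebra has algebraic structure constants. In that case $\aut(G)=\Der(\fg)$ and $\ad\fg$ are defined over the same number field as $\fg$.

\begin{remark}[Classical descriptions]
All theories on all trivial LGBs with connected fibre $G$ are equivalent to \emph{classical} ones if and only if (3) holds and $\fz(\fg)=0$. Indeed, if $\fz(\fg)=0$, then flatness forces $\zeta=0$ by Theorem \ref{thm:MC}. If $\fz(\fg)\neq0$, take the canonical flat connection over $\R^3$ and a centre-valued $\zeta$ with $\dd\zeta\neq0$. This $\zeta$ cannot be removed, since $\dd^\nabla\zeta$ is invariant under field redefinitions \cite{F1}.
\end{remark}

\begin{corollary}[Reductive and low-dimensional groups]\label{cor:small}
The conjecture holds for a connected $G$ if $\fg$ is reductive or $\dim G\leq3$. In particular it holds if $\fg$ has a positive definite invariant metric.
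\end{corollary}

\begin{proof}
It suffices to find a subalgebra of $\Der(\fg)$ complementary to $\ad\fg$, since its intersection with $\aut(G)$ is a complement there.

Suppose $\fg=\fg_1\oplus\fz(\fg)$, where $\fg_1$ is centreless and has only inner derivations. Then the kernel of $\Der(\fg)\to\Der(\fg/\fz(\fg))$ is a complement. This covers reductive algebras, $\mathfrak{aff}(\R)$ and $\mathfrak{aff}(\R)\oplus\R$. For the Heisenberg algebra, take the derivations which preserve a fixed linear complement of the centre.

The remaining algebras of dimension at most three are $\R h\ltimes\R^2$, with $h$ acting by an invertible matrix $B$. A derivation $\delta$ preserves the derived algebra $\R^2$; call the restriction $C$. After subtracting an inner derivation we have $\delta h=ch$, and then $[C,B]=cB$. Multiplying by $B^{-1}$ and taking traces gives $c=0$. So the derivations with $\delta h=0$ and $\tr(B^{-1}C)=0$ form a complementary subalgebra.
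\end{proof}

For a fixed base, the result for contractible $M$ extends as follows.

\begin{proposition}[Bases without obstruction]\label{prop:base}
Suppose $H^2(\pi_1(M);V)=0$ for every finite-dimensional real representation $V$, as is the case if $\pi_1(M)$ is virtually free. Then the conjecture holds over $M$ for every connected $G$.
\end{proposition}

\begin{proof}
We show that every surjection $p\colon\fe\to\fq$ lifts flat forms over $M$. Let $\mathfrak r$ be the radical of $\ker p$. The kernel of $\fe/\mathfrak r\to\fq$ is a semisimple ideal, hence a direct factor, so this map splits. Using the derived series of $\mathfrak r$, we are reduced to an abelian kernel $V$.

The corresponding morphism of simply connected groups has the vector group $V$ as its kernel. The obstruction to lifting the holonomy lies in $H^2(\pi_1(M);V)=0$, and Lemma \ref{lem:hol}(2) applies.
\end{proof}

\subsection{Examples}

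The first examples need only Lemma \ref{lem:dict}.

\begin{theorem}[Counterexamples]\label{thm:counter}
Let $M$ carry closed 1-forms $\alpha,\beta$ such that $\alpha\wedge\beta$ is not exact, for instance $M=\mathbb T^2$ or $M=\mathbb T^2\times\R^2$.
\begin{enumerate}
\item Let $G$ be the product of $\R$ and the simply connected three-dimensional Heisenberg group. Then $M\times G$ carries a multiplicative Yang-Mills connection which cannot be flattened.
\item For the simply connected group with Lie algebra $\fg\ltimes\fg^*$ there is such a connection which preserves an $\Ad$-invariant fibre metric of signature $(4,4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\fg=\R Z\ltimes\R^3$, where $Z$ acts by the matrix unit $E_{13}$. The matrices $E_{12}$ and $E_{23}$ commute with $E_{13}$. So they extend to derivations $X$ and $Y$ of $\fg$ which kill $Z$, and $[X,Y]=\ad Z$. The form $a=\alpha X+\beta Y$ has curvature $\alpha\wedge\beta\,\ad Z$. It therefore defines a multiplicative Yang-Mills connection with $\zeta=\alpha\wedge\beta\,Z$.

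Let $\lambda\in\Omega^1(M;\fg)$ have $Z$-component $\nu$. On the abelian ideal $\R^3$, the form $a+\ad\lambda$ restricts to $\alpha E_{12}+\beta E_{23}+\nu E_{13}$. The curvature of this restriction is
\[
(\alpha\wedge\beta+\dd\nu)\,E_{13},
\]
which is not zero because $\alpha\wedge\beta$ is not exact.

(2) The duality pairing is an invariant metric $\kappa$ of signature $(4,4)$ on $\fg\ltimes\fg^*$. The map $\delta\mapsto\delta\oplus(-\delta^*)$ is a morphism from $\Der(\fg)$ to the $\kappa$-skew derivations of $\fg\ltimes\fg^*$, and it sends $\ad Z$ to $\ad Z$. Applied to $a$, it gives a multiplicative Yang-Mills connection with the same $\zeta$, for which $\kappa$ is parallel. All its field redefinitions preserve the ideal $\fg^*$. A flat one would induce a flat field redefinition of $a$ on the quotient $\fg$, contradicting (1).
\end{proof}

In case (2), take the LGB itself as principal bundle and a Lorentzian metric on $\mathbb T^2\times\R^2$. This is a full curved Yang-Mills gauge theory in the sense of \cite{F}, in which all bundles are trivial and which has no pre-classical description.

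Finally we show that Lie ring morphisms cannot be replaced by linear ones in Theorem \ref{thm:main}(3).

\begin{theorem}[A transcendence phenomenon]\label{thm:trans}
There are centreless solvable Lie algebras $\fg_t$, $t\in\R$, whose structure constants are affine functions of $t$ and whose simply connected groups $G_t$ have the following properties.
\begin{enumerate}
\item The projection $\aut(G_t)\to\out(G_t)$ never splits as a morphism of real Lie algebras.
\item The conjecture holds for $G_t$ if and only if $t$ is transcendental.
\end{enumerate}
\end{theorem}

\begin{proof}
$\bullet$ \emph{A non-split extension.} Let $\fq_t$ have the basis $x_1,y_1,\dots,x_4,y_4,z,w$, with non-zero brackets
\[
[x_1,y_1]=z,\qquad[x_2,y_2]=w,\qquad[x_3,y_3]=z+w,\qquad[x_4,y_4]=z+tw.
\]
Let $\fe_t$ be the Lie algebra over $\R[\epsilon]/(\epsilon^2)$ given by the same formulas with $t+\epsilon$ in place of $t$. As a real Lie algebra it is 2-step nilpotent of dimension $20$. It projects onto $\fq_t$ with abelian kernel $\fa=\epsilon\fe_t$.

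A linear section has the form $u\mapsto u+\epsilon\beta(u)$ with $\beta\in\End(\fq_t)$. If it preserves brackets, then
\[
\beta[x_j,y_j]=[\beta x_j,y_j]+[x_j,\beta y_j]+\begin{cases}0,&j\leq3,\\ w,&j=4.\end{cases}
\]
The two brackets on the right are multiples of $[x_j,y_j]$. So $z$, $w$ and $z+w$ are eigenvectors of $\beta$, and $\beta$ is scalar on their span. The case $j=4$ then gives $w\in\R(z+tw)$, which is false. Hence $\fe_t\to\fq_t$ never splits over $\R$.

\medskip
$\bullet$ \emph{Realising $\fe_t$ by derivations.} Make $\mathcal A=\R1\oplus\fe_t$ a unital algebra by $uv=\frac12[u,v]$ for $u,v\in\fe_t$. It is associative because triple products in $\fe_t$ vanish, and its commutator extends the bracket. Let $b_1=1$, and let $b_2,\dots,b_{21}$ be the ten basis vectors above and their multiples by $\epsilon$. Put $V=\mathcal A\oplus\mathcal A$, and let $U_1,\dots,U_{23}$ be copies of $\mathcal A$. Define injections $\iota_j\colon U_j\to V$ by
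\[
\iota_j(u)=(u,ub_j)\quad(j\leq21),\qquad\iota_{22}(u)=(u,0),\qquad\iota_{23}(u)=(0,u).
\]
An endomorphism of $V$ which preserves all their images has the form $\varphi\oplus\varphi$, with $\varphi$ commuting with right multiplications. It is therefore left multiplication by an element of $\mathcal A$.

Let $\fv=V\oplus\bigoplus_j(U_j\oplus\R f_j)$ be the 2-step nilpotent Lie algebra whose only non-zero brackets are $[f_j,u]=\iota_j(u)$ for $u\in U_j$. The algebra $\mathcal A$ acts faithfully on $\fv$ by derivations: it multiplies $V$ and the $U_j$ from the left, and it kills the $f_j$. Let $h_0$ be the derivation given by $1\in\mathcal A$. For $j\geq1$, let $h_j$ be the derivation which is $1$ on $f_j$, $-1$ on $U_j$, and $0$ on the other summands.

Let $\fk$ be the span of $h_0,\dots,h_{23}$, with dual basis $\eta_0,\dots,\eta_{23}$. The spaces $V$, $U_j$ and $\R f_j$ are the weight spaces of $\fk$. Their weights $\eta_0$, $\eta_0-\eta_j$ and $\eta_j$ are distinct and non-zero.

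A derivation of $\fv$ which commutes with $\fk$ preserves these spaces. After subtracting a combination of $h_1,\dots,h_{23}$, it kills all $f_j$. It then commutes with the $\iota_j$, so it comes from $\mathcal A$. Thus the derivations commuting with $\fk$ form the direct sum of Lie algebras $\fd=\fk\oplus\fe_t$.

\medskip
$\bullet$ \emph{The Lie algebra $\fg_t$.} Put $\fg_t=(\fk\oplus\fa)\ltimes\fv$. It is a solvable ideal of $\fd\ltimes\fv$, and its structure constants are affine in $t$. An element of $\fd\ltimes\fv$ which centralises $\fg_t$ commutes with $\fk$, so it lies in $\fd$. It also kills $\fv$, so it is zero. Hence $\fg_t$ is centreless and $\fd\ltimes\fv\subset\Der(\fg_t)$.

For the reverse inclusion, decompose $\Der(\fg_t)$ into weight spaces of $\fk$. A derivation $\delta$ of weight $\eta\neq0$ is inner, since $\eta(h)\delta=[\ad h,\delta]=-\ad(\delta h)$ for $h\in\fk$. A derivation $\delta$ of weight zero preserves $\fk\oplus\fa$ and $\fv$. After subtracting an element of $\fd$, it vanishes on $\fv$. Then $[\delta x,\fv]=0$ for $x\in\fk\oplus\fa$, which forces $\delta=0$. Therefore
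\[
\aut(G_t)=(\fk\oplus\fe_t)\ltimes\fv,\qquad\out(G_t)=\fe_t/\fa=\fq_t.
\]

\medskip
$\bullet$ \emph{Conclusion.} The algebra $\fe_t$ is both a subalgebra and a quotient of $\aut(G_t)$, compatibly with the projections to $\fq_t$. Using the quotient, the first step proves (1). If $t$ is algebraic, then the conjecture fails for $G_t$ by (1) and the last sentence of Theorem \ref{thm:main}. If $t$ is transcendental, then $\fe_t=\fq_t^{(1)}$, and the inclusion $\fe_t\subset\aut(G_t)$ satisfies condition (4) of that theorem.
\end{proof}

\section{Future prospects}

For disconnected $G$ the algebraicity of $\aut(G)$ is not available, and it entered both directions of our proof. We do not know whether the criterion of Theorem \ref{thm:main} remains valid there. We also leave open whether closed 3-manifolds suffice in condition (2), and whether the order $n$ in condition (4) can be bounded in terms of $\dim G$.

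\renewcommand\refname{List of References}
\end{document}
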